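\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Well-posedness for the fifth order KdV equation]
{A short proof of well-posedness for the fifth order KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fifth order KdV equation with data in the space $H^{s,a}$, whose
norm is $\|\la\xi\ra^{s-a}|\xi|^a\wh\varphi\|_{L^2}$. T.~K.~Kato proved local
well-posedness for $s\geq\max\{-1/4,-2a-2\}$ and $-3/2<a\leq-1/4$, except at
$(s,a)=(-1/4,-7/8)$. We give a short, self-contained proof, which also covers
the excluded point. The iteration is performed in $\dot H^{-1/4}$, in one
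weighted $L^2$ space whose weight is the minimum of two explicit functions.
The other values of $s$ and $a$ are recovered as persistence properties.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{align}\label{5KdV}
\begin{cases}
\p_tu-\p_x^5u+c_1\p_x(u^3)+c_2\p_x(\p_xu)^2+c_3\p_x(u\p_x^2u)=0,\\
u(0,x)=\varphi(x),\qquad x\in\R,
\end{cases}
\end{align}
where $c_1,c_2,c_3$ are arbitrary real numbers and $u$ is real or complex
valued.

We first recall what is known. For real data in $H^s$, local well-posedness
(LWP) was proved by Ponce \cite{Po} for $s\geq4$, by Kwon \cite{Kw} for
$s>5/2$, and by Guo, Kwak and Kwon \cite{GKK} and Kenig and Pilod \cite{KP}
for $s\geq2$. In the integrable case Bringmann, Killip and Visan \cite{BKV}
reached $H^{-1}$. These results are not obtained by iteration: when
$c_3\neq0$, the interaction of high frequencies with very low ones prevents
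the flow map from being $C^2$ on any $H^s$ (see \cite{Pi,Ka}). Iteration
becomes possible if the class of data is changed. For Fourier--Lebesgue spaces
see Gr\"unrock \cite{Gr} and Carneiro \cite{Ca}. Kato \cite{Ka} used the space
$H^{s,a}$ given by
\begin{align*}
\|\varphi\|_{H^{s,a}}:=\|\la\xi\ra^{s-a}|\xi|^a\wh\varphi\|_{L^2_\xi},
\qquad \la\xi\ra:=(1+\xi^2)^{1/2},
\end{align*}
and proved LWP when
\begin{align}\label{range}
s\geq\max\Bigl\{-\frac14,\,-2a-2\Bigr\},\qquad -\frac32<a\leq-\frac14,
\end{align}
and $(s,a)\neq(-1/4,-7/8)$. He left the last point open. Our purpose is to
give a simple proof of his theorem, without this exception.

\begin{thm}\label{thm_main}
For every $(s,a)$ satisfying \eqref{range}, the problem \eqref{5KdV} is
locally well-posed in $H^{s,a}$.
\end{thm}

\noindent\textbf{Remark.}
(i) The precise statement is Proposition~\ref{prop_well}. On the ball of
radius $r\geq1$ the flow map is Lipschitz and the existence time is
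$T\sim r^{-4}$. This is at least as long as the time $r^{-10/(3+2a)}$ in
\cite{Ka}. Uniqueness holds in an auxiliary space, as it does there, and the
solutions agree with those of \cite{Ka} (see the end of Section~5).

(ii) The paper \cite{Ka} also contains ill-posedness results outside
\eqref{range} and a global result for special coefficients. We do not revisit
these.

\medskip

The difficulty is the choice of the function space, because the bilinear
estimate in the usual spaces of Bourgain \cite{Bo} fails on part of
\eqref{range}. The space in \cite{Ka} has a Besov structure at high frequency
and one of four norms, according to the value of $a$, at low frequency. The
bilinear estimate is then divided into eight cases with further subcases, and
the cubic term is treated by multiplier norms and a block estimate from
\cite{CLMW}. We know of no other proof.

We make two changes. First, \eqref{range} implies
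$H^{s,a}\subset H^{-1/4,-1/4}=\dot H^{-1/4}$, and we iterate only in this
largest space. The parameter $a$ never enters the iteration. Second, we use a
single weight. For $(\tau,\xi)\in\R^2$ put $M:=1+|\tau-\xi^5|$ and
\begin{align}\label{weight}
w:=\min\Bigl\{|\xi|^{-1/4}M^{b(\xi)},\
\Bigl(\xi^4+\frac{M}{|\xi|}\Bigr)^{9/16}\Bigr\},\qquad
b(\xi):=\begin{cases}1,&|\xi|\leq1,\\ 2/3,&|\xi|>1.\end{cases}
\end{align}
Let $\wh u$ be the space-time Fourier transform. We define Hilbert spaces by
\begin{align*}
\|u\|_{X^s}:=\|\la\xi\ra^{s+1/4}w\,\wh u\|_{L^2_{\tau,\xi}},\qquad
\|F\|_{Y^s}:=\|\la\xi\ra^{s+1/4}wM^{-1}\wh F\|_{L^2_{\tau,\xi}},
\end{align*}
and write $X:=X^{-1/4}$, $Y:=Y^{-1/4}$.

The first entry in \eqref{weight} is a Bourgain weight, and it accommodates
free solutions. The second has the following motivation. Two waves of
frequency about $N$ and unit $\dot H^{-1/4}$ norm produce a wave located where
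$M/|\xi|\sim N^4$. By the Strichartz estimate its $L^2_{t,x}$ norm is
$O(N^{-9/4})$, whatever its frequency $\xi$. The same Strichartz estimate shows
that $N^{-9/4}$ is just the size needed when this wave acts back on frequency
$N$. The weight $(M/|\xi|)^{9/16}$ records this size, so all these
interactions can be treated at once, with no summation over the low frequency
or the modulation.

A minimum of weights defines a sum of spaces. The use of sum spaces at an
endpoint is taken from Bejenaru and Tao \cite{BT}; see Kishimoto \cite{Ki} and
Guo \cite{Gu} for endpoint spaces for KdV. Extra weights at large modulation
were used by Ionescu and Kenig \cite{IK}. For \eqref{5KdV} they appear in the
short-time spaces of \cite{GKK}, which have modulation exponent $1$ at low
frequency and an extra power of $M/|\xi|^5$ at high frequency. Finally, the
examples in the appendix of \cite{Ka} single out the weights $|\xi|^aM^b$ with
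$b=3a/5+9/10$, and $(M/|\xi|)^{9/16}$ is one of them. What is new here is to
choose this one independently of the data space, and to use it at all
frequencies.

To state the main estimates, define the majorants $Q$ and $R$ of the nonlinear
terms by
\begin{align*}
\wh{Q(u,v)}&:=|\xi|\bigl\{(\xi^2|\wh u|)*|\wh v|+|\wh u|*(\xi^2|\wh v|)\bigr\},
&\wh{R(u,v,z)}&:=|\xi|\,\bigl(|\wh u|*|\wh v|*|\wh z|\bigr).
\end{align*}
The low frequencies of the Duhamel integral will be controlled by
\begin{align*}
\|F\|_{E^a}:=\bigl\|\chi_{\{|\xi|\leq1\}}|\xi|^aM^{-1}\wh F\bigr\|
_{L^2_\xi L^1_\tau}.
\end{align*}

\begin{prop}\label{prop_est}
We have
\begin{align}
\|Q(u,v)\|_Y&\lesssim\|u\|_X\|v\|_X,\label{BE}\\
\|R(u,v,z)\|_Y&\lesssim\|u\|_X\|v\|_X\|z\|_X.\label{TE}
\end{align}
If $(s,a)$ satisfies \eqref{range}, then also
\begin{align}
\|Q(u,v)\|_{E^a}&\lesssim\|u\|_{X^s}\|v\|_{X^s},\label{BL}\\
\|R(u,v,z)\|_{E^a}&\lesssim\|u\|_X\|v\|_X\|z\|_X.\label{TL}
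\end{align}
\end{prop}

Here $A\lesssim B$ means $A\leq CB$, with $C$ depending at most on $s$, $a$
and the $c_j$, and $A\sim B$ means that both $A\lesssim B$ and $B\lesssim A$.
Section~2 contains the linear estimates. We prove \eqref{BE} and \eqref{BL} in
Section~3, \eqref{TE} and \eqref{TL} in Section~4, and Theorem~\ref{thm_main}
in Section~5. Only textbook inequalities are used without proof.

\section{Preliminaries}

We write $U(t):=e^{t\p_x^5}$, $\sigma:=\tau-\xi^5$ and
$L^pL^q:=L^p_tL^q_x$. The letter $N$ denotes an element of $2^{\mathbb Z}$.
The functions $u_N$, $u_{<N}$ and $u_{\sim N}$ are obtained by restricting
$\wh u$ to $N\leq|\xi|<2N$, to $|\xi|<N$ and to $N/4\leq|\xi|<4N$,
respectively. We use the auxiliary norm
\begin{align*}
\|u\|_S:=\int_\R\|\wh u(\sigma+\xi^5,\xi)\|_{L^2_\xi}\,d\sigma .
\end{align*}
The Minkowski and Schwarz inequalities give
\begin{align}\label{S}
\|u\|_{L^\infty L^2}\lesssim\|\wh u\|_{L^2_\xi L^1_\tau}\leq\|u\|_S
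\lesssim\|M^{13/24}\wh u\|_{L^2}.
\end{align}

\begin{lem}\label{lem_w}
We have
\begin{gather}
|\xi|^{-1/4}M^{1/2}\leq w\leq|\xi|^{-1/4}M,\label{w1}\\
\|u_{<N}\|_S\lesssim N^{1/4}\|u\|_X,\label{w2}\\
\|\la\xi\ra^{s+1/4}|\xi|^{-1/4}\wh u\|_{L^2_\xi L^1_\tau}
\lesssim\|u\|_{X^s}.\label{w3}
\end{gather}
In particular, $X^s$ embeds into the bounded continuous functions from $\R$ to
$H^{s,-1/4}$.
\end{lem}

\begin{proof}
The bounds \eqref{w1} follow from $2/3\leq b\leq1$ and
$(\xi^4+M/|\xi|)^{9/16}\geq(\xi^4)^{1/16}(M/|\xi|)^{1/2}$. For
$N\leq|\xi|<2N$,
\begin{align*}
w^{-2}\lesssim N^{1/2}(1+|\sigma|)^{-4/3}+(N^4+|\sigma|/N)^{-9/8},
\end{align*}
and the integral of the right side over $\sigma\in\R$ is $CN^{1/2}$. The
Schwarz inequality in $\sigma$ now yields \eqref{w3} and
$\|u_N\|_S\lesssim N^{1/4}\|u_N\|_X$. Summing a geometric series, we get
\eqref{w2}.
\end{proof}

The next estimates are standard; for \eqref{str} compare \cite{KPV}. We include
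the proofs.

\begin{lem}\label{lem_str}
We have
\begin{align}
\|u\|_{L^4L^2}&\lesssim\|M^{1/3}\wh u\|_{L^2},\label{sob}\\
\|u_{\sim N}\|_{L^4L^\infty}&\lesssim N^{-3/4}\|u_{\sim N}\|_S.\label{str}
\end{align}
If $\wh u$ is supported in $|\xi|\geq N/2$ and $\wh v$ in $|\xi|\leq N/4$, then
\begin{align}\label{bil}
\|uv\|_{L^2}\lesssim N^{-2}\|u\|_S\|v\|_S.
\end{align}
\end{lem}

\begin{proof}
The embedding $H^{1/3}_t\subset L^4_t$, applied to $U(-t)u$, gives
\eqref{sob}. Next, $u=c\int e^{it\sigma}U(t)\phi_\sigma\,d\sigma$ with
$\wh{\phi_\sigma}(\xi)=\wh u(\sigma+\xi^5,\xi)$. By the Minkowski inequality it
suffices to prove \eqref{str} and \eqref{bil} for free solutions, with the
$L^2$ norms of the data on the right.

By van der Corput's lemma, the kernel of $U(t)$ localized to $|\xi|\sim N$ is
$O((N^3|t|)^{-1/2})$. The $TT^*$ argument and the Hardy--Littlewood--Sobolev
inequality give \eqref{str}. For \eqref{bil}, write
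\begin{align*}
U(t)\phi\cdot U(t)\psi=c\iint e^{ix(\xi_1+\xi_2)+it(\xi_1^5+\xi_2^5)}
\wh\phi(\xi_1)\wh\psi(\xi_2)\,d\xi_1d\xi_2 .
\end{align*}
The map $(\xi_1,\xi_2)\mapsto(\xi_1+\xi_2,\xi_1^5+\xi_2^5)$ is injective on
$|\xi_1|>|\xi_2|$. On the support of the integrand its Jacobian is
$5(\xi_1^4-\xi_2^4)\gtrsim N^4$. A change of variables and Plancherel's theorem
finish the proof.
\end{proof}

Combining \eqref{S}, the two lemmas and Bernstein's inequality, we obtain the
bounds that will be used most often:
\begin{align}\label{X1}
\|u_{\sim N}\|_{L^4L^\infty}\lesssim N^{-1/2}\|u_{\sim N}\|_X,
\end{align}
and, if $\wh u$ is supported in $|\xi|\lesssim N$,
\begin{align}\label{X2}
\|\wh u\|_{L^2_\xi L^1_\tau}+\|u\|_{L^\infty L^2}+\|u\|_{L^4L^2}
+N^{-1/2}\|u\|_{L^\infty_{t,x}}\lesssim N^{1/4}\|u\|_X.
\end{align}

\begin{prop}\label{prop_lin}
There is a linear map $(\varphi,F)\mapsto u=\mathcal L(\varphi,F)$ such that
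$u(0)=\varphi$, $(\p_t-\p_x^5)u=F$ for $|t|<1$, and
\begin{align}
\|u\|_{X^s}&\lesssim\|\varphi\|_{H^{s,-1/4}}+\|F\|_{Y^s},\label{lin1}\\
\|u\|_{C([0,1];H^{s,a})}&\lesssim\|\varphi\|_{H^{s,a}}+\|F\|_{Y^s}+\|F\|_{E^a}
\label{lin2}
\end{align}
for $s\geq-1/4$ and $a\leq-1/4$.
\end{prop}

\begin{proof}
Split $F=F'+F''$ according to $|\sigma|\leq1$ and $|\sigma|>1$. Fix
$\eta\in C_0^\infty(\R)$ equal to $1$ on $[-1,1]$. Put $u:=z+y$, where
\begin{align*}
\wh z:=\frac{\wh{F''}}{i\sigma},\qquad
y(t):=\eta(t)U(t)\Bigl(\varphi-z(0)+\int_0^tU(-t')F'(t')\,dt'\Bigr).
\end{align*}
Then $u$ has the required initial value and solves the equation for $|t|<1$.
By definition $\|z\|_{X^s}\lesssim\|F\|_{Y^s}$. By \eqref{w3} and \eqref{w1},
$\|z(0)\|_{H^{s,-1/4}}+\|F'\|_{L^2_tH^{s,-1/4}}\lesssim\|F\|_{Y^s}$. Since
\eqref{w1} also gives $\|y\|_{X^s}\lesssim\|U(-t)y\|_{H^1_tH^{s,-1/4}}$, we
obtain \eqref{lin1}.

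On $|\xi|>1$, \eqref{lin2} follows from \eqref{lin1} and \eqref{w3}. On
$|\xi|\leq1$ we use, for $|t|\leq1$,
\begin{align*}
\mathcal F_xu(t,\xi)=e^{it\xi^5}\Bigl(\wh\varphi(\xi)
+c\int\frac{e^{it\sigma}-1}{i\sigma}\,\wh F(\sigma+\xi^5,\xi)\,d\sigma\Bigr).
\end{align*}
The fraction is $O(M^{-1})$. This gives the bound, and continuity in $t$
follows by dominated convergence.
\end{proof}

\section{Proof of the bilinear estimates}

Throughout Sections 3 and 4 we may assume that all Fourier transforms are
nonnegative and, by monotone convergence, bounded with compact support. We may
therefore discard any restriction on the domain of integration once it has been
used.

Let $(\tau_0,\xi_0)=(\tau_1,\xi_1)+(\tau_2,\xi_2)$, and let $M_j$, $w_j$ be the
values of $M$, $w$ at $(\tau_j,\xi_j)$. By symmetry we restrict to
$|\xi_2|\leq|\xi_1|$. The identity
$\xi_0^5-\xi_1^5-\xi_2^5=\frac52\xi_0\xi_1\xi_2(\xi_0^2+\xi_1^2+\xi_2^2)$ gives
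\begin{align}\label{res}
M_{\max}:=\max\{M_0,M_1,M_2\}\gtrsim1+|\xi_0\xi_2|\,|\xi_1|^3.
\end{align}

\begin{proof}[Proof of \eqref{BE}]
By duality, we have to bound
\begin{align*}
\int m\;\wh u(\tau_1,\xi_1)\,\wh v(\tau_2,\xi_2)\,\wh h(\tau_0,\xi_0)\,
d\tau_1d\xi_1d\tau_2d\xi_2,\qquad m:=\xi_1^2\,\frac{|\xi_0|w_0}{M_0},
\end{align*}
by $C\|u\|_X\|v\|_X$ when $\|h\|_{L^2}=1$. Where $|\xi_1|<16$ we have
$m\lesssim1$ by \eqref{w1}. This part is bounded by
$C\|u_{<16}\|_{L^\infty_{t,x}}\|v_{<16}\|_{L^2}\lesssim\|u\|_X\|v\|_X$.

Now let $N\leq|\xi_1|<2N$ with $N\geq16$. We show that the region
$|\xi_2|\geq N/4$ contributes at most $C\|u_{\sim N}\|_X\|v_{\sim N}\|_X$, and
that the region $|\xi_2|<N/4$ contributes at most
$C\|u_N\|_X\|v\|_X\|h_{\sim N}\|_{L^2}$. Both bounds can be summed over $N$ by
the Schwarz inequality.

\medskip
(I) Estimate for $|\xi_2|\geq N/4$. Here $|\xi_0|\leq4N$, and
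$M_{\max}\gtrsim N^4|\xi_0|$ by \eqref{res}.

\smallskip
(Ia) Suppose $M_{\max}=M_0$. Then $M_0/|\xi_0|\gtrsim N^4\gtrsim\xi_0^4$, so
the second entry of \eqref{weight} gives
\begin{align*}
m\lesssim N^2(M_0/|\xi_0|)^{-7/16}\lesssim N^{1/4}.
\end{align*}
By \eqref{X1} and \eqref{X2}, the contribution is at most
\begin{align*}
CN^{1/4}\|u_N\|_{L^4L^\infty}\|v_{\sim N}\|_{L^4L^2}
\lesssim\|u_N\|_X\|v_{\sim N}\|_X .
\end{align*}

(Ib) Suppose $M_{\max}=M_1$; the case $M_{\max}=M_2$ is the same with $u$ and
$v$ exchanged. We use the first entry of \eqref{weight} if $|\xi_0|>1$ and the
second if $|\xi_0|\leq1$. Since $|\xi_0|\lesssim\min\{N,N^{-4}M_1\}$,
\begin{align*}
\frac{|\xi_0|w_0}{M_0}\lesssim
\left\{\begin{array}{ll}
|\xi_0|^{3/4}M_0^{-1/3},&|\xi_0|>1\\[2pt]
|\xi_0|^{7/16}M_0^{-7/16},&|\xi_0|\leq1
\end{array}\right\}
\lesssim N^{-7/4}M_1^{1/2}M_0^{-1/3}.
\end{align*}
Hence $m\lesssim N^{1/2}w_1M_0^{-1/3}$ by \eqref{w1}. Let
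$\wh k:=M^{-1/3}\wh h$. By \eqref{X1} and \eqref{sob}, the contribution is at
most
\begin{align*}
CN^{1/2}\|w\,\wh{u_N}\|_{L^2}\|v_{\sim N}\|_{L^4L^\infty}\|k\|_{L^4L^2}
\lesssim\|u_N\|_X\|v_{\sim N}\|_X .
\end{align*}

(II) Estimate for $|\xi_2|<N/4$. Here $N/2\leq|\xi_0|<4N$, and we replace
$\wh h$ by its restriction to this range. From \eqref{weight} and \eqref{res},
\begin{align}\label{mII}
m\lesssim N^{11/4}M_0^{-1/3},\qquad M_{\max}\gtrsim1+N^4|\xi_2|.
\end{align}

(IIa) Suppose $M_{\max}=M_2$. We may restrict $\wh v$ to the set
$M\gtrsim1+N^4|\xi|$. Write $v=v'+v''$, where $\wh{v'}$ is the part on which
$|\xi|\leq1$ and $w=|\xi|^{-1/4}M$. By the Schwarz inequality in $\xi$,
\begin{align*}
\|v'\|_{L^2L^\infty}\lesssim\|\wh{v'}\|_{L^1_\xi L^2_\tau}
\lesssim\Bigl\|\frac{|\xi|^{1/4}}{1+N^4|\xi|}\Bigr\|_{L^2_\xi}\|v\|_X
\lesssim N^{-3}\|v\|_X.
\end{align*}
On the remaining part, either $w\geq(M/|\xi|)^{9/16}\gtrsim N^{9/4}$, or
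$|\xi|>1$ and $w=|\xi|^{-1/4}M^{2/3}\gtrsim N^{8/3}$. Thus
$\|v''\|_{L^2}\lesssim N^{-9/4}\|v\|_X$. With $\wh k:=M^{-1/3}\wh h$ as before,
the contribution is at most
\begin{align*}
&CN^{11/4}\bigl(\|u_N\|_{L^\infty L^2}\|v'\|_{L^2L^\infty}\|k\|_{L^2}
+\|u_N\|_{L^4L^\infty}\|v''\|_{L^2}\|k\|_{L^4L^2}\bigr)\\
&\qquad\lesssim N^{11/4}\bigl(N^{1/4-3}+N^{-1/2-9/4}\bigr)
\|u_N\|_X\|v\|_X\|h\|_{L^2},
\end{align*}
by \eqref{X2}, \eqref{X1} and \eqref{sob}. The powers of $N$ cancel.

\smallskip
(IIb) Suppose $M_{\max}$ is $M_0$ or $M_1$, and let $i\in\{0,1\}$ be the other
index. By \eqref{w1} and \eqref{mII},
\begin{align*}
\frac{m}{w_1w_2}
\lesssim\frac{N^3|\xi_2|^{1/4}}{M_0^{1/3}M_1^{1/2}M_2^{1/2}}
\lesssim\frac{N^2M_{\max}^{1/4}}{M_0^{1/3}M_1^{1/2}M_2^{1/2}}
\leq\frac{N^2}{(M_iM_2)^{13/24}}.
\end{align*}
For the last step, use $M_0^{1/12}\geq(M_1M_2)^{1/24}$ if $i=1$, and
$M_1^{1/4}\geq M_0^{5/24}M_2^{1/24}$ if $i=0$. Let $\Lambda$ be the Fourier
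multiplier $M^{-13/24}$, and put $\wh f:=w\,\wh{u_N}$ and
$\wh g:=w\,\wh{v_{<N/4}}$. The contribution is at most
\begin{align*}
CN^2\bigl(\|\Lambda f\cdot\Lambda g\|_{L^2}\|h\|_{L^2}
+\|\Lambda h\cdot\Lambda g\|_{L^2}\|f\|_{L^2}\bigr)
\lesssim\|f\|_{L^2}\|g\|_{L^2}\|h\|_{L^2},
\end{align*}
by \eqref{bil} and \eqref{S}. This is the required bound.
\end{proof}

\begin{proof}[Proof of \eqref{BL}]
Replacing $a$ by $\min\{a,-7/8\}$ preserves \eqref{range} and does not decrease
the left side, so we assume $-3/2<a\leq-7/8$. We use Young's inequality in the
form
\begin{align}\label{young}
\|f*g\|_{L^\infty_\xi L^p_\tau}\leq\|f\|_{L^2_\xi L^p_\tau}
\|g\|_{L^2_\xi L^1_\tau},\qquad p=1,2.
\end{align}
Since $|\xi|^{a+1}\in L^2(-1,1)$, the part $|\xi_1|<16$ is handled by
\eqref{young} with $p=1$ and \eqref{X2}.

Let $N\leq|\xi_1|<2N$ with $N\geq16$, and fix $|\xi_0|\leq1$. Then
$|\xi_2|\geq N/4$ and $M_{\max}\gtrsim K:=1+N^4|\xi_0|$. We claim that
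\begin{align}\label{pt}
\int\frac{(\wh{u_N}*\wh{v_{\sim N}})(\tau_0,\xi_0)}{M_0}\,d\tau_0
\lesssim N^{1/2}\bigl(K^{-2/3}+N^{-5/2}\bigr)\|u_N\|_X\|v_{\sim N}\|_X .
\end{align}
Where $M_{\max}=M_0$, use $M_0^{-1}\lesssim K^{-1}$, \eqref{young} with $p=1$,
and \eqref{X2}. Where $M_{\max}=M_1$, the definition \eqref{weight} gives
$w_1^{-1}\lesssim N^{1/4}(K^{-2/3}+N^{-5/2})$. Use this together with
$M_0^{-1}\in L^2_{\tau_0}$, \eqref{young} with $p=2$, and \eqref{X2} for
$v_{\sim N}$. The case $M_{\max}=M_2$ is symmetric, and \eqref{pt} follows.

Multiply \eqref{pt} by $N^2|\xi_0|^{a+1}$ and take the norm in $L^2(-1,1)$. As
$-3/2<a<-5/6$, we have
$\||\xi_0|^{a+1}K^{-2/3}\|_{L^2(\R)}=CN^{-4a-6}$. So this part contributes at
most
\begin{align*}
C\bigl(N^{-4a-7/2}+1\bigr)\|u_N\|_X\|v_{\sim N}\|_X
\lesssim\|u_N\|_{X^s}\|v_{\sim N}\|_{X^s},
\end{align*}
because \eqref{range} says precisely that $2s+1/2\geq\max\{-4a-7/2,0\}$. We sum
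over $N$ by the Schwarz inequality.
\end{proof}

\section{Proof of the trilinear estimates}

Let $\xi_1,\xi_2,\xi_3$ be the frequencies of $u,v,z$, and let $\xi$ be their
sum. By symmetry we restrict to $|\xi_1|\geq|\xi_2|\geq|\xi_3|$, and we
decompose according to $N\leq|\xi_1|<2N$.

\begin{proof}[Proof of \eqref{TE}]
By \eqref{w1}, it is enough to estimate $|\xi|^{3/4}\wh{uvz}$ in $L^2$. By
\eqref{X1} and \eqref{X2}, the region $|\xi_2|\geq N/4$ contributes at most
\begin{align*}
CN^{3/4}\|u_N\|_{L^4L^\infty}\|v_{\sim N}\|_{L^4L^\infty}
\|z_{<2N}\|_{L^\infty L^2}
\lesssim\|u_N\|_X\|v_{\sim N}\|_X\|z\|_X ,
\end{align*}
which is summable over $N\in2^{\mathbb Z}$. By \eqref{bil}, \eqref{w2} and
\eqref{X2}, the region $|\xi_2|<N/4$ contributes at most
\begin{align*}
CN^{3/4}\|u_Nv_{<N/4}\|_{L^2}\|z_{<N/4}\|_{L^\infty_{t,x}}
\lesssim N^{\frac34-2+\frac12+\frac34}\|u_N\|_X\|v\|_X\|z\|_X .
\end{align*}
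The exponent is zero. In this region $N/2\leq|\xi|\leq3N$, so the pieces are
almost orthogonal and we can sum their squares.
\end{proof}

\begin{proof}[Proof of \eqref{TL}]
Since $|\xi|^{a+1}\in L^2(-1,1)$ and $M^{-1}\in L^2_\tau$,
\begin{align*}
\|\p_xG\|_{E^a}\lesssim\|\wh G\|_{L^\infty_\xi L^2_\tau}
\lesssim\|G\|_{L^2L^1}.
\end{align*}
Thus the part $|\xi_1|<16$ is bounded by
$C\|u_{<16}\|_{L^\infty_{t,x}}\|v_{<16}\|_{L^4L^2}\|z_{<16}\|_{L^4L^2}$, and
\eqref{X2} applies. If $N\geq16$, then $|\xi|\leq1$ forces $|\xi_2|\geq N/4$.
By \eqref{X1} and \eqref{X2}, the contribution is at most
\begin{align*}
C\|u_N\|_{L^4L^\infty}\|v_{\sim N}\|_{L^4L^2}\|z_{<2N}\|_{L^\infty L^2}
\lesssim\|u_N\|_X\|v_{\sim N}\|_X\|z\|_X ,
\end{align*}
which is summable over $N$.
\end{proof}

\section{Proof of the main result}

Write \eqref{5KdV} as $(\p_t-\p_x^5)u=F(u)$. The quadratic part of $F$ has
symbol $O(|\xi|(\xi_1^2+\xi_2^2))$ and the cubic part has symbol $O(|\xi|)$. By
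\eqref{BE} and \eqref{TE}, for $u\in X$ the convolutions defining $\wh{F(u)}$
converge absolutely almost everywhere, and $F(u)=\lim_{N\to\infty}F(u_{<N})$ in
$Y$. Since $F(u_{<N})$ is given by pointwise products, the restriction of
$F(u)$ to an open time interval depends only on the restriction of $u$.

Let $X^s_T$ and $Y^s_T$ be the spaces of restrictions to $0<t<T$, with the
quotient norms; we again omit $s$ when $s=-1/4$. By Lemma~\ref{lem_w},
$X_T\subset C([0,T];\dot H^{-1/4})$. A \emph{solution} is an element $u\in X_T$
with $u(0)=\varphi$ which satisfies the equation in the sense of distributions.
Theorem~\ref{thm_main} is contained in the next proposition, since
$\|\varphi\|_{\dot H^{-1/4}}\leq\|\varphi\|_{H^{s,a}}$.

\begin{prop}\label{prop_well}
Assume \eqref{range} and let $r\geq1$.

(Existence) There is $T\sim r^{-4}$ such that every $\varphi\in H^{s,a}$ with
$\|\varphi\|_{\dot H^{-1/4}}\leq r$ has a solution
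$u\in C([0,T];H^{s,a})\cap X^s_T$. The map $\varphi\mapsto u$ into this space
is Lipschitz on every set of such data which is bounded in $H^{s,a}$.

(Uniqueness) For any $T>0$, two solutions in $X_T$ with the same data coincide.
In particular, real data give real solutions.
\end{prop}

\begin{proof}
Put $\rho:=\|u\|_X+\|v\|_X$ and $\rho_s:=\|u\|_{X^s}+\|v\|_{X^s}$. We have
$\la\sum_j\xi_j\ra^{s+1/4}\lesssim\sum_j\la\xi_j\ra^{s+1/4}$. Therefore
Proposition~\ref{prop_est} gives, for $\rho\leq1$,
\begin{align}
\|F(u)-F(v)\|_Y&\lesssim\rho\|u-v\|_X,\label{F1}\\
\|F(u)-F(v)\|_{Y^s}&\lesssim\rho\|u-v\|_{X^s}+\rho_s\|u-v\|_X,\label{F2}\\
\|F(u)-F(v)\|_{E^a}&\lesssim\rho_s\|u-v\|_{X^s}.\label{F3}
\end{align}

We first treat data with $\|\varphi\|_{\dot H^{-1/4}}\leq\varepsilon$, where
$\varepsilon$ is small. Let $C_0$ be a constant for which \eqref{lin1} holds at
the regularities $-1/4$ and $s$. The set
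\begin{align*}
\bigl\{u\ ;\ \|u\|_X\leq2C_0\varepsilon,\ \
\|u\|_{X^s}\leq2C_0\|\varphi\|_{H^{s,-1/4}}\bigr\}
\end{align*}
is closed in $X$ by Fatou's lemma. By \eqref{F1} and \eqref{F2} with $v=0$, the
map $u\mapsto\mathcal L(\varphi,F(u))$ preserves it. By \eqref{F1}, this map is
a contraction for the norm of $X$. Its fixed point is a solution on $[0,1]$,
and it lies in $C([0,1];H^{s,a})$ by \eqref{lin2}, \eqref{F2} and \eqref{F3}.

For two data in a bounded subset of $H^{s,a}$, we estimate the difference of
the fixed points in three steps. From \eqref{lin1} and \eqref{F1} we get the
Lipschitz bound in $X$. Then \eqref{lin1} and \eqref{F2} give it in $X^s$, and
\eqref{lin2}, \eqref{F2} and \eqref{F3} give it in $C([0,1];H^{s,a})$.

For general data we use the symmetry
$u^\lambda(t,x):=\lambda^{-2}u(\lambda^{-5}t,\lambda^{-1}x)$, for which
\begin{align*}
\|u^\lambda(0)\|_{\dot H^{-1/4}}=\lambda^{-5/4}\|u(0)\|_{\dot H^{-1/4}}.
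\end{align*}
For fixed $\lambda$, scaling is an isomorphism of $H^{s,a}$. It is also an
isomorphism of $X^s$, because $w(\lambda^5\tau,\lambda\xi)$ and $w(\tau,\xi)$
are comparable, with constants depending on $\lambda$. This is clear when
$b(\lambda\xi)=b(\xi)$. Otherwise $|\xi|$ is comparable to $1$, and both
weights are comparable to $M^{9/16}$. The choice
$\lambda=(r/\varepsilon)^{4/5}$ proves the existence statement with
$T=(\varepsilon/r)^4$.

For uniqueness we use the device of shrinking the time interval, as in
\cite{MT,Ki,Ka}. Let $u,v\in X_T$ be solutions with the same data. By
continuity and translation in time, it suffices to show that they agree on some
interval $[0,\delta]$. By scaling we may assume
$\|u(0)\|_{\dot H^{-1/4}}\leq\varepsilon$. Solutions of the linear equation are
unique in $C([0,\delta];\dot H^{-1/4})$, so \eqref{lin1} gives, uniformly for
$\delta\leq\min\{1,T\}$,
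\begin{align*}
\|u\|_{X_\delta}\lesssim\varepsilon+\|F(u)\|_{Y_\delta},\qquad
\|u-v\|_{X_\delta}\lesssim\|F(u)-F(v)\|_{Y_\delta}.
\end{align*}
For every $G\in Y$ we have $\|G\|_{Y_\delta}\to0$ as $\delta\to0$. Indeed,
$L^2_t\dot H^{-1/4}$ embeds densely in $Y$ by \eqref{w1}, and for $G$ in this
subspace
$\|G\|_{Y_\delta}\lesssim\|\chi_{[0,\delta]}G\|_{L^2_t\dot H^{-1/4}}\to0$.
Hence $\|u\|_{X_\delta}+\|v\|_{X_\delta}\lesssim\varepsilon$ for small
$\delta$. Choose extensions $\tilde u$ of $u$ and $d$ of $u-v$ with nearly
minimal norms, and apply \eqref{F1} to $\tilde u$ and $\tilde u-d$. We obtain
$\|u-v\|_{X_\delta}\lesssim\varepsilon\|u-v\|_{X_\delta}$, so $u=v$ on
$[0,\delta]$ if $\varepsilon$ is small. The last assertion follows because $X$
and the equation are invariant under complex conjugation.
\end{proof}

\noindent\textbf{Remark.}
Our solutions coincide with those of \cite{Ka} when both are defined. To see
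this, apply Proposition~\ref{prop_well} in $H^{s+5,a}$ to the truncated data
$\varphi_{<N}$. The solutions exist on an interval independent of $N$, and
their nonlinear terms lie in $L^2_tH^{s,a}$. So they belong to the Bourgain
space over $H^{s,a}$ with modulation exponent $1$, which is contained in the
uniqueness class of \cite[Proposition~5.1]{Ka}. The two flow maps therefore
agree on these data, and by continuity on $\varphi$. Repeating the argument
covers the common interval of existence.

\begin{thebibliography}{99}

\bibitem{BT} I. Bejenaru and T. Tao, Sharp well-posedness and ill-posedness
results for a quadratic non-linear Schr\"odinger equation,
\emph{J. Funct. Anal.} \textbf{233} (2006), 228--259.

\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain
lattice subsets and applications to nonlinear evolution equations. II. The
KdV-equation, \emph{Geom. Funct. Anal.} \textbf{3} (1993), 209--262.

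\bibitem{BKV} B. Bringmann, R. Killip and M. Visan, Global well-posedness for
the fifth-order KdV equation in $H^{-1}(\R)$, \emph{Ann. PDE} \textbf{7}
(2021); arXiv:1912.01536.

\bibitem{Ca} D. Carneiro, Local well-posedness for the fifth-order KdV equation
in Fourier-Lebesgue spaces, arXiv:2612.44677.

\bibitem{CLMW} W. Chen, J. Li, C. Miao and J. Wu, Low regularity solutions of
two fifth-order KdV type equations, \emph{J. Anal. Math.} \textbf{107} (2009),
221--238.

\bibitem{Gr} A. Gr\"unrock, On the hierarchies of higher order mKdV and KdV
equations, \emph{Cent. Eur. J. Math.} \textbf{8} (2010), 500--536.

\bibitem{Gu} Z. Guo, Global well-posedness of Korteweg-de Vries equation in
$H^{-3/4}(\R)$, \emph{J. Math. Pures Appl.} \textbf{91} (2009), 583--597.

\bibitem{GKK} Z. Guo, C. Kwak and S. Kwon, Rough solutions of the fifth-order
KdV equations, \emph{J. Funct. Anal.} \textbf{265} (2013), 2791--2829.

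\bibitem{IK} A. D. Ionescu and C. E. Kenig, Global well-posedness of the
Benjamin--Ono equation in low-regularity spaces, \emph{J. Amer. Math. Soc.}
\textbf{20} (2007), 753--798.

\bibitem{Ka} T. K. Kato, Well-posedness for the fifth order KdV equation,
arXiv:1011.3956.

\bibitem{KP} C. E. Kenig and D. Pilod, Well-posedness for the fifth-order KdV
equation in the energy space, \emph{Trans. Amer. Math. Soc.} \textbf{367}
(2015), 2551--2612.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, Oscillatory integrals and
regularity of dispersive equations, \emph{Indiana Univ. Math. J.} \textbf{40}
(1991), 33--69.

\bibitem{Ki} N. Kishimoto, Well-posedness of the Cauchy problem for the
Korteweg-de Vries equation at the critical regularity,
\emph{Differential Integral Equations} \textbf{22} (2009), 447--464.

\bibitem{Kw} S. Kwon, On the fifth-order KdV equation: local well-posedness and
lack of uniform continuity of the solution map,
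\emph{J. Differential Equations} \textbf{245} (2008), 2627--2659.

\bibitem{MT} T. Muramatu and S. Taoka, The initial value problem for the 1-D
semilinear Schr\"odinger equation in Besov spaces, \emph{J. Math. Soc. Japan}
\textbf{56} (2004), 853--888.

\bibitem{Pi} D. Pilod, On the Cauchy problem for higher-order nonlinear
dispersive equations, \emph{J. Differential Equations} \textbf{245} (2008),
2055--2077.

\bibitem{Po} G. Ponce, Lax pairs and higher order models for water waves,
\emph{J. Differential Equations} \textbf{102} (1993), 360--381.

\end{thebibliography}

\end{document}
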